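\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathsf F}
\newcommand{\K}{\mathsf K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

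\title[Sharp asymptotics for diffusive log/Riesz gases]{Sharp partition-function asymptotics for diffusive log/Riesz gases in the full potential range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-$N$ behavior of the modulated partition function of a repulsive log/Riesz gas in $\R^d$, for every fixed temperature, every bounded background density, and every exponent $0\le s<d$. Below the Hilbert--Schmidt threshold $d/2$, the correction to the Carleman--Fredholm limit has order $1/N$, $(\log N)/N$, or $N^{2-d/s}$ according as $s<d/3$, $s=d/3$, or $s>d/3$. For $s=0$, the rate $1/N$ holds exactly when the background has a second logarithmic moment. The logarithm of the partition function grows like $\log N$ at the threshold and like $N^{2-d/s}$ above it. All leading constants are explicit. After removal of a counterterm built from finitely many virial coefficients, the partition function converges to a limit given by a higher-order regularized determinant. This settles questions of Delgadino, Gvalani, and Rosenzweig. We also extend their static central limit theorem and their entropic commutator estimate to all $s<d$. The proof combines a Mayer expansion at short range with a Gaussian representation at long range.
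\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ particles in $\R^d$ with mean-field energy and partition function
\[
\mathcal H_N=\frac1N\sum_{i<j}g(x_i-x_j)+\sum_{i=1}^NV(x_i),
\qquad
Z_N=\int_{(\R^d)^N} e^{-\beta\mathcal H_N}\dd x_1\cdots\mathrm dx_N,
\]
where $g$ is a repulsive logarithmic or Riesz potential of order $s\in[0,d)$ and $\beta>0$ does not depend on $N$. If $\mu$ is the thermal equilibrium measure and $\mathcal F$ the mean-field free energy, then $Z_N=e^{-\beta N\mathcal F(\mu)}\K_N$. The factor $\K_N$ is the modulated partition function. It contains every correction to mean-field theory, and it can be defined for an arbitrary background $\mu$.

Delgadino, Gvalani, and Rosenzweig \cite{DGR} proved that $\K_N$ converges to a Carleman--Fredholm normalization when $s<d/2$, at a rate which is logarithmic in $N$ if $s>0$. They also proved that it diverges when $s\ge d/2$. They asked for the true rate of convergence, for the true rate of divergence with its leading constant, and whether a renormalized limit exists beyond the threshold \cite[Remarks 2.4 and 5.11]{DGR}.

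We answer these three questions on the whole range $0\le s<d$. For $s>d/3$, the leading correction comes from pairs of particles at distance of order $N^{-1/s}$. At $s=d/2$ this correction begins to diverge, and each threshold $s=(1-1/k)d$ brings in a further divergence from clusters of $k$ particles. Once these contributions are removed, the Gaussian description of \cite{DGR} remains valid. Section~\ref{sec:main} contains the statements.

\section{Main results and proof strategy}\label{sec:main}

\subsection{Modulated Gibbs normalization}

Throughout, $d\ge1$, $0\le s<d$, $\beta>0$, and
\[
g(x)=-\log|x|\quad(s=0),\qquad g(x)=\tfrac1s|x|^{-s}\quad(s>0).
\]
The background $\mu$ is a probability measure with a bounded density, also denoted $\mu$. Set
\[
\ell(x)=1+\log(1+|x|)\quad(s=0),\qquad \ell(x)=1\quad(s>0).
\]
We always assume $\ell\in L^1(\mu)$. This is empty for $s>0$. For $s=0$ it is equivalent to $g\in L^1(\mu^{\otimes2})$, the basic hypothesis of \cite{DGR}.

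The symbols $\|\cdot\|_\alpha$ and $\langle\cdot,\cdot\rangle$ refer to $L^\alpha(\mu)$ and $L^2(\mu)$. Integrals without a displayed measure are taken against $\mu$ in each variable. A function $w$ on $\R^d$ is identified with the kernel $w(x-y)$. For a symmetric kernel $w$, write
\[
w[\rho,\rho']=\iint w\dd\rho\dd\rho',\qquad w[\rho]=w[\rho,\rho],\qquad w*\rho=\int w(\cdot,y)\dd\rho(y),
\]
and let $\tilde w(x,y)=w(x,y)-w*\mu(x)-w*\mu(y)+w[\mu]$. Let $A_w$ and $T_w$ be the operators on $L^2(\mu)$ with kernels $w$ and $\tilde w$. Thus $T_w=\Pi A_w\Pi$, where $\Pi u=u-\int u$. We abbreviate $A=A_g$, $T=T_g$, and $h_\mu=g*\mu$.

With $\mu_N=\frac1N\sum_i\delta_{x_i}$, the modulated energy and partition function are
\[
\F_N^w=\frac1{N^2}\sum_{i<j}w(x_i,x_j)-w[\mu_N,\mu]+\tfrac12w[\mu],
\qquad
\K_N=\E_{\mu^{\otimes N}}\big[e^{-\beta N\F_N^g}\big].
\]
The modulated Gibbs measure is $\mathbb Q_N=\K_N^{-1}e^{-\beta N\F^g_N}\mu^{\otimes N}$. The operator $T$ is bounded and nonnegative, and we put
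\[
\Sigma(\varphi,\psi)=\langle\Pi\varphi,(\Id+\beta T)^{-1}\Pi\psi\rangle .
\]
For a nonnegative operator $B$ with eigenvalues $(\lambda_j)\in\ell^{p+1}$, the regularized determinant is
\[
\det{}_{p+1}(\Id+B)=\prod_j(1+\lambda_j)\exp\Big(\sum_{k=1}^p\frac{(-\lambda_j)^k}k\Big).
\]

When $s<d/2$, the operator $T$ is Hilbert--Schmidt, and the limit found in \cite{DGR} is
\[
\K_\infty=e^{\beta g[\mu]/2}\det{}_2(\Id+\beta T)^{-1/2}.
\]
In this range we also define
\begin{equation}\label{eq:Gdef}
\mathsf R(x,y)=\beta^2\,\Sigma\big(\tilde g(x,\cdot),\tilde g(y,\cdot)\big),\qquad
G=\beta\tilde g-\mathsf R,\qquad
\gamma(x)=2\beta h_\mu(x)+\mathsf R(x,x).
\end{equation}
The screened interaction $G$ is the kernel of $\beta T(\Id+\beta T)^{-1}$.

\subsection{Partition-function estimates}

Set $\mathsf m=\int\mu(x)^2\dd x$ and, for $d/3<s<d$ with $s\ne d/2$,
\[
\kappa=\frac{|\mathbb S^{d-1}|}{2s}\Big(\frac\beta s\Big)^{d/s}\Gamma\Big(-\frac ds\Big).
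\]
This constant is negative for $s<d/2$ and positive for $s>d/2$.

\begin{thm}[Sharp asymptotics]\label{thm:main}
As $N\to\infty$, the following hold.
\begin{enumerate}[(i)]
\item If $0\le s<d/3$ and $\ell\in L^2(\mu)$, then
\[
\log\frac{\K_N}{\K_\infty}=\frac{\mathsf a}N+o\Big(\frac1N\Big),
\qquad
\mathsf a=\frac18\Sigma(\gamma,\gamma)-\frac14\iint G^2-\frac1{12}\iint G^3 .
\]
If $s=0$ and $\ell\notin L^2(\mu)$, then $\K_N\to\K_\infty$, but $N\log(\K_N/\K_\infty)\to+\infty$.
\item If $d/3\le s<d/2$, then
\[
\log\frac{\K_N}{\K_\infty}\sim
\begin{cases}
-\dfrac{\beta^3|\mathbb S^{d-1}|}{12s^4}\,\mathsf m\,\dfrac{\log N}N,&s=d/3,\\[0.8em]
\kappa\,\mathsf m\,N^{2-d/s},&d/3<s<d/2.
\end{cases}
\]
\item If $d/2\le s<d$, then
\[
\log\K_N\sim
\begin{cases}
\dfrac{\beta^2|\mathbb S^{d-1}|}{4s^3}\,\mathsf m\,\log N,&s=d/2,\\[0.8em]
\kappa\,\mathsf m\,N^{2-d/s},&d/2<s<d.
\end{cases}
\]
\end{enumerate}
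\end{thm}

For example, the three-dimensional Coulomb gas satisfies $\log(\K_N/\K_\infty)\sim-\frac\pi3\beta^3\mathsf m\,N^{-1}\log N$.

\begin{remark}[Optimality in part (i)]
The order $1/N$ is exact whenever $\mathsf a\ne0$. As $\beta\to0$, we have $\mathsf a=\beta^2\big(\frac12\|\Pi h_\mu\|_2^2-\frac14\iint\tilde g^2\big)+O(\beta^3)$. Let $\mu$ be uniform on $M$ unit balls with mutual distances of order $R$, and let $R\to\infty$. For $s>0$, the first term in the bracket is then $O(M^{-2})$ and the second has order $M^{-1}$. For $s=0$ and $M\ge2$, the first stays bounded and the second diverges. So the bracket is negative for large $M$ and $R$, and the rate cannot be improved in general.
\end{remark}

Theorem~\ref{thm:main} follows from two finer results. For $j=2,3$ and a kernel $v\ge0$, let
\[
\omega_j(y)=e^{-y}-\sum_{i<j}\frac{(-y)^i}{i!},\qquad
\cM_{N,j}(v)=\frac{N^2}2\iint\omega_j(v/N).
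\]

\begin{thm}[Expansion in the Hilbert--Schmidt regime]\label{thm:HS}
Let $0\le s<d/2$. Then $\K_N\to\K_\infty$. If $\ell\in L^2(\mu)$, then, with $g_+=\max\{g,0\}$,
\[
\log\frac{\K_N}{\K_\infty}=\cM_{N,3}(\beta g_+)+\frac{\mathsf b}N+o\Big(\frac1N\Big),
\qquad
\mathsf b=\frac18\Sigma(\gamma,\gamma)-\frac14\iint G^2-\frac1{12}\iint\big(G^3-\beta^3g_+^3\big).
\]
\end{thm}

Now let $d/2\le s<d$, and set
\[
p=\Big\lfloor\frac d{d-s}\Big\rfloor\ge2,\qquad
\tau_N=\begin{cases}N^{-1}\log N,&s=d/2,\\ N^{1-d/s},&s>d/2.\end{cases}
\]
Let $\mathscr B_k$ be the set of $2$-connected graphs on $[k]=\{1,\dots,k\}$, with $\mathscr B_2$ consisting of the single edge. For a kernel $v\ge0$ and a bounded function $r$, define
\begin{align}
\cV_N^v(r)&=\frac N2\iint\omega_2(v/N)\,r^{\otimes2}
+\sum_{k=3}^p\frac{N^{k-1}}{k!}\sum_{H\in\mathscr B_k}\int\prod_{\{i,j\}\in H}\big(e^{-v(x_i,x_j)/N}-1\big)\,r^{\otimes k},\label{eq:Vdef}\\
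\cG_N^v(r)&=\cV_N^v(r)-\int r\log r-\frac\beta2\langle r-1,A(r-1)\rangle.\nonumber
\end{align}
The counterterm is
\[
\cC_N=N\sup_{r\in\mathcal R}\cG_N^{\beta g}(r),\qquad
\mathcal R=\Big\{r:\ 0\le r\le2,\ \int r=1\Big\}.
\]

\begin{thm}[Renormalized limit]\label{thm:ren}
Let $d/2\le s<d$. The eigenvalues of $A$ belong to $\ell^{p+1}$, and
\begin{equation}\label{eq:ren}
\lim_{N\to\infty}e^{-\cC_N}\K_N=\Big(\det{}_{p+1}(\Id+\beta A)\,\big\langle1,(\Id+\beta A)^{-1}1\big\rangle\Big)^{-1/2}.
\end{equation}
For large $N$, the supremum defining $\cC_N$ is attained at a unique $r_N$, and $\|r_N-1\|_\infty=O(\tau_N)$. Moreover, $\cC_N=\cM_{N,2}(\beta g)+o(N\tau_N)$, and the error here is $o(1)$ if $s<2d/3$.
\end{thm}

For $0<s<d/2$, the right side of \eqref{eq:ren} with $p=1$ equals $\K_\infty$, by the Schur complement formula. Thus \eqref{eq:ren} continues the limit of \cite{DGR} through all the thresholds.

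\subsection{Static fluctuations and entropic commutators}

Let $\nu_N=\mu$ if $s<d/2$, and $\nu_N=r_N\mu$ otherwise.

\begin{thm}[Static central limit theorem]\label{thm:clt}
Let $0\le s<d$ and let $\varphi_1,\dots,\varphi_k\in L^2(\mu)$ be real. Under $\mathbb Q_N$, the vector $\big(\sqrt N\int\varphi_i\dd(\mu_N-\nu_N)\big)_{i\le k}$ converges in law to a centered Gaussian vector with covariance $\Sigma(\varphi_i,\varphi_j)$. If $s>d/2$, then for $\varphi\in L^2(\mu)$,
\begin{equation}\label{eq:shift}
\int\varphi\dd(\nu_N-\mu)=\big(2\kappa\,\Sigma(\varphi,\mu)+o(1)\big)N^{1-d/s}.
\end{equation}
\end{thm}

Hence one may center at $\mu$ whenever $s<2d/3$. For $s\ge2d/3$, centering at $\mu$ fails for $\varphi=\mu$ unless the density is $\mu$-a.e.\ constant.

For a Lipschitz field $\mathbf v:\R^d\to\R^d$ and $n\ge1$, the commutator and the modulated free energy are
\begin{gather*}
\mathsf A_n=2\F_N^{\mathsf k},\qquad
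\mathsf k(x,y)=\nabla^{\otimes n}g(x-y):(\mathbf v(x)-\mathbf v(y))^{\otimes n},\\
\mathsf E_N(f_N)=\frac1{\beta N}\Ent(f_N|\mu^{\otimes N})+\E_{f_N}[\F^g_N],
\end{gather*}
where $\Ent$ is the relative entropy.

\begin{prop}[Entropic commutator estimate]\label{prop:comm}
Let $d/2\le s<d$. For $N\ge2$ and every law $f_N$ with $\mathsf E_N(f_N)<\infty$,
\[
\big|\E_{f_N}[\mathsf A_n]\big|\le C\big(\mathsf E_N(f_N)+C\tau_N\big).
\]
The constant depends only on $d,s,n,\beta$ and on bounds for $\|\mu\|_{L^\infty}$ and $\|\nabla\mathbf v\|_{L^\infty}$. The order $\tau_N$ is optimal.
\end{prop}

The additive error is smaller than the error $N^{s/d-1}$ of the pointwise estimates \cite{HCRS}. Combined with the dissipation inequality assumed in \cite[Theorem 2.9]{DGR} and Gronwall's lemma, it gives mean-field convergence with additive error $O(\tau_N)$, as long as the limiting density stays bounded and its velocity stays Lipschitz.

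\subsection{Relation to previous work}

For regular interactions, the determinant limit goes back to Ben Arous and Brunaud \cite{BB}, and higher-order Laplace expansions were obtained by Albeverio and Liang \cite{AL}. Delgadino and Gvalani \cite{DG} proved the uniform bound for the logarithmic kernel.

The closest work is \cite{DGR}. Its Theorem 2.2 bounds $|\K_N-\K_\infty|$ by $C(\log N)^{-(d-2s)/(2s)}$ for $0<s<d/2$. For $s=0$ it gives $CN^{-c}$, assuming in addition $e^{-4\beta h_\mu}\in L^1(\mu)$. Beyond the threshold, it bounds $\log\K_N$ from below by $c\log\log N$ at $s=d/2$ and by $c(\log N)^{2-d/s}$ above. The same paper predicts the rate $1/N$ for $s=0$, on which it reports ongoing work, and predicts the orders in Theorem~\ref{thm:main}(iii) from the second Mayer coefficient. Theorem~\ref{thm:clt} for $s<d/2$ is \cite[Proposition 2.11]{DGR}, apart from our weaker assumption when $s=0$.

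Wang and Zhao \cite{WZ} independently proved the uniform bound and the qualitative limit for $s<d/2$ at all temperatures. On the torus and for small $\beta$, Duerinckx and Jabin \cite[Theorem 2.1]{DJ} proved upper bounds of orders $\log N$ and $N^{2-d/s}$ beyond the threshold, which they expected to be sharp. Both papers use Mayer expansions, and \cite{WZ} also uses a heat-kernel splitting. An $O(1/N)$ error for the attractive logarithmic gas on the torus is announced in \cite{DGR2}. The term at $s=1$, $d=3$ corresponds to the logarithmic term in Abe's formal expansion for the plasma \cite{Abe}.

Our tools have classical sources. Treating short distances by a Mayer series and long distances by a Gaussian field is Brydges' approach to Debye screening \cite{Br}; see also \cite{BM}. A Gaussian linearization of the truncated kernel appears in \cite{DGR}. The resummation of graphs follows Penrose \cite{Pe}, with the spanning-tree scheme of Procacci and Yuhjtman \cite{PY}. The block identities are those of virial inversion \cite{Le,JKT}.

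\subsection{Proof strategy and logical structure}

We split $\beta g=w+q$ at a scale independent of $N$. The singular part $w$ is nonnegative and small in $L^1$, and the regular part $q$ is positive definite. The kernel $q$ and the constraint on the particle number are both represented by an imaginary external field. What remains is a grand-canonical gas with interaction $w/N$, whose Mayer series converges uniformly in that field. No truncation error arises, which is why exact orders are accessible.

For $s<d/2$, graphs with at most two independent cycles determine the expansion to order $1/N$. We compute the coefficients for regular kernels and identify them in general by continuity. For $s\ge d/2$, we expand around a maximizer of the virial functional. Graphs whose blocks have at most $p$ vertices then sum exactly to the counterterm, up to a convergent correction. Among the other graphs only those with a single cycle survive, and they produce $\det_{p+1}$.

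\subsection{Organization of the paper}

Sections~\ref{sec:trunc}--\ref{sec:gauss} contain the truncation, the graph estimates, and the Gaussian representation. Section~\ref{sec:HS} treats $s<d/2$ and Section~\ref{sec:beyond} treats $s\ge d/2$. Section~\ref{sec:appl} proves Theorem~\ref{thm:clt} and Proposition~\ref{prop:comm}, and Section~\ref{sec:open} lists open problems.

\section{Truncation estimates for the log/Riesz kernels}\label{sec:trunc}

We use the Gaussian case of the truncation in \cite{HCRS}. For $0\le\eta\le1$, set
\[
f_\eta(x)=\frac1{\Gamma(1+s/2)}\int_0^\eta e^{-|x|^2/t^2}\frac{\mathrm dt}{t^{1+s}},\qquad g_\eta=g-f_\eta .
\]
In particular $f_0=0$ and $g_0=g$.

\begin{lemma}\label{lem:trunc}
Let $0<\delta\le\eta\le1$.
\begin{enumerate}[(i)]
\item If $\alpha\ge1$ and $\alpha s<d$, then $\|f_\eta\|_{L^\alpha(\R^d)}\le C\eta^{d/\alpha-s}$. The kernel $f_\eta-f_\delta$ is bounded, continuous, nonnegative, and positive definite. The function $g_+-f_\eta$ is bounded.
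\item The kernel $g_\eta$ is continuous, and $\tilde g_\eta$ is positive definite. If $s>0$, then $g_\eta$ itself is bounded, nonnegative, and positive definite.
\item We have $|\tilde g_\eta(x,y)|\le C_\eta\min\{\ell(x),\ell(y)\}$ and $\tilde g_\eta(x,x)=2\ell(x)+O_\eta(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>0$, $g_\eta$ is the same integral taken over $(\eta,\infty)$. For $s=0$, differentiation in $|x|$ gives
\[
g_\eta(x)=g_\eta(0)+\int_\eta^\infty\big(e^{-|x|^2/t^2}-1\big)\frac{\mathrm dt}t=-\ell(x)+O_\eta(1).
\]
Parts (i) and (ii) follow from Minkowski's inequality and the positive definiteness of Gaussians. Part (iii) is trivial for $s>0$. For $s=0$, the inequality $|\ell(x-y)-\ell(x)|\le\ell(y)$ gives $g_\eta*\mu=-\ell+O_\eta(1)$. Hence $\tilde g_\eta(x,y)=\ell(x)+\ell(y)-\ell(x-y)+O_\eta(1)$, and the same inequality gives (iii).
\end{proof}

Suppose $s<d/2$. Since $\min\{\ell(x),\ell(y)\}^2\le\ell(x)\ell(y)$, the lemma gives $\tilde g\in L^2(\mu^{\otimes2})$. It also gives
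\begin{equation}\label{eq:rows}
\lim_{\delta\to0}\sup_x\|\tilde f_\delta(x,\cdot)\|_2=0,\qquad\text{and}\qquad
\sup_x\|\tilde g(x,\cdot)\|_2<\infty\ \text{ if }\ell\in L^2(\mu).
\end{equation}

\section{Cluster estimates for a small repulsive kernel}\label{sec:cluster}

Fix an integer $p\ge2$. For a symmetric kernel $v$, let $\|v\|_*=\sup_x\int|v(x,y)|\dd\mu(y)$. In this section $w\ge0$ is a symmetric kernel with $\|w\|_*\le\eps$, where $\eps$ is sufficiently small in terms of $p$ alone. Put
\[
m=e^{-w/N}-1,\qquad J=-Nm,\qquad E_N=N^2\omega_2(w/N).
\]
Then
\begin{equation}\label{eq:mayerfn}
0\le J\le\min\{w,N\},\qquad Nm=-w+E_N/N,\qquad 0\le E_N\le\min\{w^2/2,Nw\}.
\end{equation}

\subsection{Cluster measures and tree bounds}

A \emph{cluster} is a tuple $X=(x_1,\dots,x_n)$ with $n\ge1$. For a function $u$, write $u(X)=\sum_ju(x_j)$. For a graph $H$ on $[n]$, viewed as a set of $|H|$ edges, write $v^H=\prod_{e\in H}v_e$, where $v_{\{i,j\}}=v(x_i,x_j)$. Sums over $H$ run over connected graphs on $[n]$, and $Y$ always denotes a tree on $[n]$.

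A sequence of symmetric densities $\Lambda_n$ defines a signed measure $\Lambda$ on clusters, with
\[
\Lambda(\Psi)=\sum_{n\ge1}\frac1{n!}\int\Psi\Lambda_n,\qquad
\|\Lambda\|=\sum_{n\ge1}\frac{n^6}{n!}\sup_{x_1}\int|\Lambda_n|\dd\mu(x_2)\cdots\mathrm d\mu(x_n).
\]
By symmetry and convexity,
\begin{equation}\label{eq:moments}
|\Lambda|\big(|u(X)|^k\big)\le\|\Lambda\|\int|u|^k,\qquad k=0,1,\dots,4.
\end{equation}

We write $\Lambda_n=\cO_j(v)$ if $|\Lambda_n|$ is bounded by a sum of at most $C^nn!$ monomials $v^Sw^{Y\setminus S}$ with $S\subset Y$ and $|S|=j$. Repetitions are allowed, the list of monomials must not depend on $N$ or $X$, and $C$ depends only on $p$. For $j=0$ we write $\cO_0$. Integrating each tree from its leaves gives
\begin{equation}\label{eq:norm}
\|\Lambda\|\le\sum_{n>j}n^6C^n\eps^{n-1-j}\|v\|_*^j\le C'\|v\|_*^j .
\end{equation}
For $j=0$, the part with $n\ge2$ has norm $O(\eps)$. If $v$ is independent of $N$ and $\|v\|_*<\infty$, the monomials form an integrable majorant, so dominated convergence applies.

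The \emph{blocks} of a connected graph are its maximal $2$-connected subgraphs, bridges included. Call the graph \emph{good} if each block has at most $p$ vertices, and \emph{bad} otherwise.

\begin{lemma}[Tree bounds]\label{lem:graphs}
The following estimates hold.
\begin{enumerate}[(a)]
\item $N^{n-1}\sum_Hm^H$ and $N^{n-1}\sum_{H\text{ good}}|m^H|$ are $\cO_0$.
\item $N^n\sum_{|H|\ge n}m^H=\cO_1(J^2)$, and $\sum_{|H|=n}w^H=\cO_1(w^2)$.
\item $N^{n+1}\sum_{|H|>n}m^H$ and $\sum_{|H|=n}\sum_{e\in H}w_ew^H$ are $\cO_2(w^2)$.
\item $N^n\sum_{H\text{ bad}}m^H$ and $\sum_{H\text{ bad},\,|H|=n}w^H$ are $\cO_p(w^{1+1/p})$.
\item If $k\ge3$ and $H\in\mathscr B_k$, then $N^k|m^H|\le\sum_{Y\subset H}(J^{k/(k-1)})^Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1: Partial resummation.}
Let $\mathcal U$ be a family of connected graphs closed under adding edges. Let $\mathcal U^*$ consist of the trees in $\mathcal U$ and of the members of $\mathcal U$ obtained by adding one edge to a connected graph outside $\mathcal U$. We claim that
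\begin{equation}\label{eq:upset}
\Big|\sum_{H\in\mathcal U}m^H\Big|\le\sum_{H\in\mathcal U^*}|m^H| .
\end{equation}
Order the edges of the complete graph. For a tree $Y$, let $\mathcal E(Y)$ be the set of edges outside $Y$ that come after every edge of the $Y$-path joining their endpoints. By Kruskal's algorithm, each connected graph is uniquely of the form $Y\cup Z$ with $Z\subset\mathcal E(Y)$.

If $Y\cup Z\in\mathcal U$, let $Z'$ be the shortest initial segment of $Z$ with $Y\cup Z'\in\mathcal U$. Then $Y\cup Z'\in\mathcal U^*$. Given $(Y,Z')$, the edges of $\mathcal E(Y)$ that come after $Z'$ may be chosen freely. Summing over them multiplies $m^{Y\cup Z'}$ by a product of factors $1+m_e\in[0,1]$. This proves \eqref{eq:upset}.

\step{Step 2: Counting.}
By Cayley's formula, at most $C^nn!$ connected graphs have $|H|\le n+1$. The same bound holds for good graphs. Indeed, the exponential generating function $y(t)$ of rooted good graphs solves $y=te^{P(y)}$ for a polynomial $P$, by decomposition at the root, so it is analytic near $0$. A good graph has at most $p(n-1)/2$ edges. Thus each family $\mathcal U^*$ used below has at most $C^nn!$ members, each containing at most $C^n$ pairs $S\subset Y$.

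\step{Step 3: Heaviest spanning trees.}
Apply \eqref{eq:upset} to all connected graphs, to those with $|H|\ge n$, to those with $|H|>n$, and to the bad ones. The resulting families $\mathcal U^*$ consist of trees, graphs with $n$ edges, graphs with $n+1$ edges, and bad graphs of the form ``good graph plus one edge''. Part (a) now follows from $|m|\le\min\{1,w/N\}$.

For the rest, fix $X$ and $H$, and take a spanning tree $Y\subset H$ of maximal $w$-weight. If $e'\in H\setminus Y$ and $e$ lies on the $Y$-path joining the endpoints of $e'$, then $w_{e'}\le w_e$, and so $J_{e'}\le J_e$. This gives (b).

Each such path has at least two edges. So two factors carried by edges outside $Y$ can be charged to two distinct edges of $Y$. Likewise, one such factor can be charged to an edge other than a prescribed edge of $Y$. This gives (c).

Finally, let $B$ be a block of $H$ with at least three vertices. Then $Y\cap B$ is a spanning tree of $B$. Its lightest edge is not a bridge, so it lies on the $Y$-path of some $e'\in B\setminus Y$. Hence $J_{e'}\le J_e$ for all $e\in Y\cap B$. For every nonempty $S\subset Y\cap B$ we obtain
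\[
N^n|m^H|\le J^YJ_{e'}\le\big(J^{1+1/|S|}\big)^SJ^{Y\setminus S}.
\]
If $|H|=n$, the same argument bounds $w^H$, with $w$ in place of $J$. Taking $|S|=p$ gives (d), and taking $S=Y$ gives (e).
\end{proof}

\subsection{Summation of blocks}

Let $U$ be a real function with $\|U\|_\infty\le1/10$. Define the Mayer measure $\Lambda_N$ and its good and bad parts by
\[
\Lambda_N=N\Lambda_N^{\rm g}+\Lambda_N^{\rm b},\qquad
\Lambda^{\rm g}_{N,n}=N^{n-1}e^{U(X)}\sum_{H\text{ good}}m^H,\qquad
\Lambda^{\rm b}_{N,n}=N^ne^{U(X)}\sum_{H\text{ bad}}m^H.
\]
For every real measurable $\psi$, Mayer's formula reads
\begin{equation}\label{eq:mayer}
\sum_{n\ge0}\frac{N^n}{n!}\int e^{U(X)+i\psi(X)}\prod_{j<k}e^{-w(x_j,x_k)/N}=\exp\Lambda_N\big(e^{i\psi(X)}\big).
\end{equation}
It holds for formal power series in the activity, and both sides converge absolutely by Lemma~\ref{lem:graphs}(a).

Define also
\[
\cB(r)=\sum_{k=2}^p\frac{N^{k-1}}{k!}\sum_{H\in\mathscr B_k}\int m^Hr^{\otimes k},\qquad
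U_0=w*\mu,\qquad
\Lambda^0_n=e^{U_0(X)}\sum_Y(-w)^Y.
\]
Primes on functionals denote gradients in $L^2(\mu)$. Let $C_k$ be a cycle on $[k]$, with $C_2$ the doubled edge, and set
\[
\cZ_p(w)=\sum_{k>p}\frac{(-1)^k}{2k}\int w^{C_k}.
\]
This series converges absolutely when $\|w^{1+1/p}\|_*<\infty$, by Lemma~\ref{lem:graphs}(d).

\begin{lemma}[Block sums]\label{lem:blocks}\leavevmode
\begin{enumerate}[(i)]
\item If $\|r\|_\infty\le2$ and $r=e^{U+\cB'(r)}$, then
\[
\Lambda_N^{\rm g}(u(X))=\int ur,\qquad \Lambda_N^{\rm g}(1)=\cB(r)+\int r\,\big(1-\cB'(r)\big).
\]
\item We have
\[
\Lambda^0(1)=1+\tfrac12w[\mu],\qquad \Lambda^0(u(X))=\int u,\qquad \Lambda^0(u(X)^2)=\langle u,(\Id+A_w)^{-1}u\rangle.
\]
\item Give vertices the weight $e^{U_0}$ and edges the weight $-w$. The trees with one marked edge, reweighted by a kernel $v$ with $\|v\|_*<\infty$, have total mass $\frac12v[\mu]$. If $\|w^{1+1/p}\|_*<\infty$, the graphs with exactly one cycle, of length greater than $p$, have total mass $\cZ_p(w)$.
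\end{enumerate}
\end{lemma}

\begin{proof}
All rearrangements below are justified by Lemma~\ref{lem:graphs}. Let $\rho(x)$ be the sum over good graphs rooted at $x$, so that $\Lambda^{\rm g}_N(u(X))=\int u\rho$. Then $\|\rho\|_\infty\le2$ by \eqref{eq:norm}.

The weight $N^{n-1}m^H$ factorizes over blocks. A rooted graph is a set of blocks at the root, with a rooted graph attached at each of their other vertices. Therefore $\rho=e^{U+\cB'(\rho)}$. On $\{\|r\|_\infty\le2\}$, the map $\cB'$ has size and Lipschitz constant $O(\eps)$ in $L^\infty$. So this equation has at most one solution there, and $\rho=r$.

Every connected graph satisfies $1=n+\#\{\text{blocks}\}-\sum_B\#\{\text{vertices of }B\}$. Marking a vertex, a block, or a vertex within a block gives total mass $\int\rho$, $\cB(\rho)$, or $\int\rho\,\cB'(\rho)$, respectively. This proves (i).

The same argument applies to $\Lambda^0$, with $\cB(r)=-\frac12w[r\mu]$. The equation $r=e^{U_0-w*(r\mu)}$ is solved by $r=1$, which gives the first two formulas in (ii). In particular, the trees rooted at any given point have total weight $1$. A tree with two marked vertices is a path with a rooted tree attached at each vertex. Summing over the length of the path gives the Neumann series of $(\Id+A_w)^{-1}$. Replacing the path by an edge or a cycle gives (iii).
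\end{proof}

\section{Gaussian representation of the partition function}\label{sec:gauss}

Let $0\le\delta\le\eta\le1$ with $\eta>0$, and put
\begin{equation}\label{eq:pair}
w=\beta(f_\eta-f_\delta),\qquad q=\beta g_\eta,\qquad\text{so that}\qquad w+q=\beta g_\delta .
\end{equation}
We require $\|w\|_*\le\eps$. This holds for all $\delta$ once $\eta$ is small, and for every $\eta$ if $\delta=\eta$. The case of interest is $\delta=0$; positive $\delta$ will serve to identify constants.

Let $\phi$ be a jointly measurable centered Gaussian field with covariance $\tilde q$, under a law $\mathbb P$. By Lemma~\ref{lem:trunc}, $\E\phi(x)^2\le C\ell(x)$. Thus $\phi\in L^2(\mu)$ and $\int\phi=0$ almost surely. For a functional $\Psi$ of $u=t+\phi$, write
\[
\cI_N[\Psi]=\E\int_{|t|\le\pi\sqrt N}\Psi(t+\phi)\frac{\mathrm dt}{\sqrt{2\pi}},
\]
and let $\cI[\Psi]$ be the same integral over $t\in\R$. Define $\sigma_N$ by $N!=\sqrt{2\pi N}\,N^Ne^{-N+\sigma_N}$, so that $\sigma_N=\frac1{12N}+O(N^{-3})$.

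\begin{prop}\label{prop:rep}
Let $\nu\le2\mu$ be a probability measure and $c\in\R$. Suppose that $U=w*\mu-q*(\nu-\mu)+c$ satisfies $\|U\|_\infty\le1/10$. Then, for real $\varphi\in L^2(\mu)$,
\begin{equation}\label{eq:rep}
\E_{\mu^{\otimes N}}\Big[e^{-N\F_N^{w+q}+i\sqrt N\int\varphi\dd(\mu_N-\nu)}\Big]=e^{\Theta_N}\,\cI_N\big[e^{\Phi_N(u+\varphi)}\big],
\end{equation}
where
\begin{align*}
\Theta_N&=\sigma_N+\tfrac12q(0)+\Lambda_N(1)-N\Big(1+\int U\dd\nu+\tfrac12(w+q)[\nu-\mu]-\tfrac12w[\nu]\Big),\\
\Phi_N(u)&=\Lambda_N\big(e^{iu(X)/\sqrt N}-1\big)-i\sqrt N\int u\dd\nu .
\end{align*}
Moreover, for $|t|\le\pi\sqrt N$,
\begin{equation}\label{eq:dom}
\big|e^{\Phi_N(t+\phi+\varphi)}\big|\le D:=\min\big\{1,\ e^{\|\phi+\varphi\|_2^2-t^2/20}\big\}.
\end{equation}
\end{prop}

\begin{proof}
We have $N\F_N^q=\frac N2q[\mu_N-\mu]-\frac12q(0)$. Expanding this quadratic form around $\nu$ gives
\begin{multline*}
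-N\F_N^{w+q}=-\frac1N\sum_{j<k}w(x_j,x_k)+N\int U\dd(\mu_N-\nu)-\frac N2q[\mu_N-\nu]\\
+\frac12q(0)-\frac N2(w+q)[\nu-\mu]+\frac N2w[\nu].
\end{multline*}
Since $\mu_N-\nu$ has mass zero,
\[
e^{-\frac N2q[\mu_N-\nu]}=\E\,e^{i\sqrt N\int\phi\dd(\mu_N-\nu)}.
\]
For fixed $\phi$, the integral over configurations is a multiple of the term $n=N$ in \eqref{eq:mayer}, with $\psi=(\phi+\varphi)/\sqrt N$. To extract that term, add a constant $\theta$ to $\psi$ and integrate against $e^{-iN\theta}\,\mathrm d\theta/2\pi$ over $[-\pi,\pi]$. The substitution $\theta=t/\sqrt N$ gives \eqref{eq:rep}.

To prove \eqref{eq:dom}, we use $1-\cos\sum_{j\le n}y_j\le n\sum_{j\le n}(1-\cos y_j)$. The one-point density of $\Lambda_N$ is at least $0.9N$, and the rest of $\Lambda_N$ has norm $O(\eps N)$. Hence
\[
\operatorname{Re}\Phi_N(u)\le-\frac N2\int\big(1-\cos(u/\sqrt N)\big)\le0 .
\]
Now take $u=t+\phi+\varphi$. The same inequality with $n=2$, together with $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$, gives
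\[
N\int\big(1-\cos(u/\sqrt N)\big)\ge\frac{t^2}{\pi^2}-\frac12\|\phi+\varphi\|_2^2.
\]
The bound \eqref{eq:dom} follows.
\end{proof}

We have $\int|t|^kD\dd t\le C_k(1+\|\phi+\varphi\|_2)^{k+1}$. So $D\dd t\dd\mathbb P$ is a finite measure, and by Cauchy--Schwarz
\begin{equation}\label{eq:umom}
\cI\big[D\,|u(x)|^k\big]\le C_k\,\ell(x)^{k/2},\qquad k\ge1 .
\end{equation}
The limit of $\Phi_N$ will be
\[
Q(u)=-\tfrac12\langle u,(\Id+A_w)^{-1}u\rangle .
\]
Since $0\le A_w\le\eps$, we have $-\frac12\|u\|_2^2\le Q(u)\le-\frac14\|u\|_2^2$. As $\|t+\phi\|_2^2=t^2+\|\phi\|_2^2$, it follows that $e^{Q(t+\phi)}\le D$ when $\varphi=0$.

\begin{lemma}[Gaussian integrals]\label{lem:gauss}
Let $\delta=0$. Then $\cI[e^{Q(u+\varphi)}]=\cI[e^Q]\,e^{-\frac12\Sigma(\varphi,\varphi)}$. If $s>0$, then
\[
\cI[e^Q]=\det\big(\Id+(\Id+A_w)^{-1}A_q\big)^{-1/2}\big\langle1,(\Id+\beta A)^{-1}1\big\rangle^{-1/2}.
\]
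\end{lemma}

\begin{proof}
Let $B\ge\Id$ be bounded, and let $\xi$ be a centered Gaussian vector with trace-class covariance $C$. Completing the square gives
\begin{equation}\label{eq:gaussid}
\E\,e^{-\frac12\langle a+\xi,B^{-1}(a+\xi)\rangle}=\det(\Id+B^{-1}C)^{-1/2}e^{-\frac12\langle a,(B+C)^{-1}a\rangle}.
\end{equation}
For the first claim, integrate first in $t$. By the Schur complement formula, $\int e^{Q(t+a)}\dd t$ is a constant multiple of $\exp(-\frac12\langle\Pi a,(\Id+T_w)^{-1}\Pi a\rangle)$. Now apply \eqref{eq:gaussid} with $B=\Id+T_w$ and $C=T_q$.

If $s>0$, then $\phi$ has the law of $\Pi\xi$, where $\xi$ has covariance $q$. The constant $\xi-\Pi\xi$ can be absorbed into $t$. Apply \eqref{eq:gaussid} with $B=\Id+A_w$, $C=A_q$, and $a=t$, and then integrate in $t$.
\end{proof}

\section{The Hilbert--Schmidt regime}\label{sec:HS}

In Sections~\ref{sec:HSexp} and~\ref{sec:nec} we assume $s<d/2$, so that $\|w^2\|_*<\infty$. We take $p=2$ and apply Proposition~\ref{prop:rep} with $\nu=\mu$ and $c=0$. Thus $U=U_0$.

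\subsection{Expansion to order $1/N$}\label{sec:HSexp}

\begin{proof}[Proof of Theorem~\ref{thm:HS}]
We first work with a general pair \eqref{eq:pair}. A subscript $\delta$ marks quantities built from $g_\delta$ in place of $g$.

\step{Step 1: Expansion of the Mayer measure.}
Write $\Lambda_N=N\Lambda^0+\Lambda_N^1+N^{-1}\Lambda_N^2$, where
\[
\Lambda^1_{N,n}=e^{U_0(X)}\Big(\sum_Y\sum_{e\in Y}E_{N,e}\,(-w)^{Y\setminus e}+\sum_{|H|=n}(-w)^H\Big).
\]
By Lemma~\ref{lem:graphs}(b), this density is $\cO_1(w^2)$. The density $e^{-U_0(X)}\Lambda^2_{N,n}$ is the sum of three terms:
\begin{gather*}
N^2\sum_Y\Big((Nm)^Y-(-w)^Y-\frac1N\sum_{e\in Y}E_{N,e}(-w)^{Y\setminus e}\Big),\\
N\sum_{|H|=n}\big((Nm)^H-(-w)^H\big),\qquad\qquad N^{n+1}\sum_{|H|>n}m^H .
\end{gather*}
All three are $\cO_2(w^2)$. For the first two, apply Taylor's formula along the segment from $-w$ to $Nm$, on which the absolute value is at most $w$. Then use \eqref{eq:mayerfn} and, for the second, Lemma~\ref{lem:graphs}(c). The third is covered by Lemma~\ref{lem:graphs}(c).

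As $N\to\infty$, the densities of $\Lambda^1_N$ and $\Lambda^2_N$ converge at clusters of distinct points. The limits $\Lambda^1_n$ and $\Lambda^2_n$ are $e^{U_0(X)}$ times fixed polynomials in the variables $w_e$. Lemma~\ref{lem:blocks} gives $\Lambda^1_N(1)=\frac12E_N[\mu]+\cZ_2(w)$, and it shows that the terms of order $N$ in $\Theta_N$ cancel. Therefore
\begin{equation}\label{eq:ThetaHS}
\Theta_N=\cM_{N,3}(w)+\frac14\iint w^2+\frac12q(0)+\cZ_2(w)+\frac1N\Big(\frac1{12}+\Lambda^2(1)+o(1)\Big).
\end{equation}

\step{Step 2: Expansion of the Gaussian integral.}
With $y=u(X)/\sqrt N$, Lemma~\ref{lem:blocks}(ii) gives
\begin{equation}\label{eq:PhiHS}
\Phi_N(u)=N\Lambda^0(e^{iy}-1-iy)+(\Lambda_N^1+N^{-1}\Lambda_N^2)(e^{iy}-1).
\end{equation}
By \eqref{eq:moments} and dominated convergence, $\Phi_N(u)\to Q(u)$ for every $u\in L^2(\mu)$. So $\cI_N[e^{\Phi_N}]\to\cI[e^Q]$, by \eqref{eq:dom}.

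Suppose now that $\ell\in L^2(\mu)$. By \eqref{eq:umom} and Minkowski's inequality, $\|u\|_4$ has moments of all orders under $D\dd t\dd\mathbb P$. Write
\[
\Delta_N:=\Phi_N-Q=\frac{iP_{1,N}}{\sqrt N}+\frac{P_{2,N}}N,\qquad
P_{1,N}=\Lambda_N^1(u(X))-\frac16\Lambda^0(u(X)^3).
\]
Taylor's formula and \eqref{eq:moments} give $|P_{1,N}|+|P_{2,N}|\le C(1+\|u\|_4)^4$. For $u\in L^4(\mu)$, they also give
\[
P_{1,N}\to P_1=\Lambda^1(u(X))-\tfrac16\Lambda^0(u(X)^3),\qquad
P_{2,N}\to P_2=\tfrac1{24}\Lambda^0(u(X)^4)-\tfrac12\Lambda^1(u(X)^2).
\]
Since $P_{1,N}$ is odd in $u$, we have $\cI_N[e^QP_{1,N}]=0$. Hence
\[
N\,\cI_N[e^{\Phi_N}-e^Q]=\cI_N\Big[e^QP_{2,N}+N\Delta_N^2\int_0^1(1-\lambda)e^{Q+\lambda\Delta_N}\dd\lambda\Big]
\longrightarrow\cI\big[e^Q(P_2-\tfrac12P_1^2)\big],
\]
by dominated convergence, because $|e^{Q+\lambda\Delta_N}|\le D$. The difference $\cI[e^Q]-\cI_N[e^Q]$ is exponentially small. We conclude that
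\begin{equation}\label{eq:c0c1}
\log\K_{N,\delta}=\cM_{N,3}(w)+c_0(w,q)+\frac{c_1(w,q)}N+o\Big(\frac1N\Big),
\end{equation}
where
\begin{align*}
c_0(w,q)&=\frac14\iint w^2+\frac12q(0)+\cZ_2(w)+\log\cI[e^Q],\\
c_1(w,q)&=\frac1{12}+\Lambda^2(1)+\frac{\cI[e^Q(P_2-\frac12P_1^2)]}{\cI[e^Q]} .
\end{align*}
Without the assumption $\ell\in L^2(\mu)$, we still have $\log\K_{N,\delta}\to c_0(w,q)$, because $\cM_{N,3}(w)\to0$ by dominated convergence.

\step{Step 3: Regular kernels.}
Take $\delta=\eta>0$, so that $w=0$. Then $\Lambda^0$ is $\mu$ on one-point clusters, $\Lambda^1=\Lambda^2=0$, and $Q=-\frac12(t^2+\|\phi\|_2^2)$. Since $\tr T_\delta=g_\delta(0)-g_\delta[\mu]$,
\[
c_0(0,\beta g_\delta)=\tfrac\beta2g_\delta(0)-\tfrac12\log\det(\Id+\beta T_\delta)=\log\K_{\infty,\delta}.
\]
Under the probability measure proportional to $e^Q\dd t\dd\mathbb P$, the field $u$ is centered Gaussian with covariance $1+G_\delta$. Let $k(x)=1+G_\delta(x,x)$. Here $P_1=-\frac16\int u^3$ and $P_2=\frac1{24}\int u^4$, so Wick's formula gives
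\[
c_1(0,\beta g_\delta)=\frac1{12}+\frac18\int k^2-\frac18\iint k(x)\big(1+G_\delta(x,y)\big)k(y)-\frac1{12}\iint(1+G_\delta)^3 .
\]
The two middle terms add up to $\frac18\Sigma_\delta(k,k)$. By \eqref{eq:Gdef}, $k+\gamma_\delta$ is constant. Also $\iint G_\delta=0$. Therefore
\begin{equation}\label{eq:adelta}
c_1(0,\beta g_\delta)=\frac18\Sigma_\delta(\gamma_\delta,\gamma_\delta)-\frac14\iint G_\delta^2-\frac1{12}\iint G_\delta^3 .
\end{equation}

\step{Step 4: Identification of the coefficients.}
Fix a small $\eta$, let $q=\beta g_\eta$, and let $w_\delta=\beta(f_\eta-f_\delta)$. For $\delta>0$, the pairs $(w_\delta,q)$ and $(0,\beta g_\delta)$ describe the same partition function. Moreover $N\cM_{N,3}(w_\delta)\to-\frac1{12}\iint w_\delta^3$. Comparing the two versions of \eqref{eq:c0c1} gives
\begin{equation}\label{eq:match}
c_0(w_\delta,q)=\log\K_{\infty,\delta},\qquad
c_1(w_\delta,q)=c_1(0,\beta g_\delta)+\frac1{12}\iint w_\delta^3 .
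\end{equation}

Let $\delta\downarrow0$, so that $w_\delta\uparrow w_0$ and $\|w_0-w_\delta\|_*\to0$. The densities of $\Lambda^0,\Lambda^1,\Lambda^2$ converge pointwise and are dominated by the monomials for $w_0$. The field $\phi$ and the majorant $D$ do not depend on $\delta$. Hence the left sides of \eqref{eq:match} converge to $c_0(w_0,q)$ and $c_1(w_0,q)$. On the right, $T_\delta\to T$ in Hilbert--Schmidt norm, and $\det_2$ is continuous in that norm \cite[Theorem 9.2]{Si}. Thus $c_0(w_0,q)=\log\K_\infty$, which proves $\K_N\to\K_\infty$.

If $\ell\in L^2(\mu)$, then \eqref{eq:rows} shows that $\mathsf R$ is bounded and $\mathsf R_\delta\to\mathsf R$ uniformly. So $\gamma_\delta\to\gamma$ in $L^2(\mu)$ and $G_\delta\to G$ in $L^2(\mu^{\otimes2})$. By Lemma~\ref{lem:trunc}(iii), $|G_\delta-w_\delta|\le C\min\{\ell(x),\ell(y)\}$ uniformly in $\delta$. Therefore
\[
|G_\delta^3-w_\delta^3|\le C\big(w_0^2\,\ell(x)+\ell(x)^{3/2}\ell(y)^{3/2}\big)\in L^1(\mu^{\otimes2}).
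\]
Passing to the limit in \eqref{eq:adelta} and \eqref{eq:match}, we find
\[
c_1(w_0,q)=\frac18\Sigma(\gamma,\gamma)-\frac14\iint G^2-\frac1{12}\iint(G^3-w_0^3).
\]
Finally, $\beta g_+-w_0$ is bounded, and $|\omega_3'(y)|\le y^2/2$ for $y\ge0$. By dominated convergence,
\[
N\big(\cM_{N,3}(w_0)-\cM_{N,3}(\beta g_+)\big)\to\frac1{12}\iint\big(\beta^3g_+^3-w_0^3\big).
\]
Substitution in \eqref{eq:c0c1} completes the proof.
\end{proof}

\subsection{Necessity of the second logarithmic moment}\label{sec:nec}

\begin{lemma}\label{lem:nec}
If $s=0$ and $\ell\notin L^2(\mu)$, then $N\log(\K_N/\K_\infty)\to+\infty$.
\end{lemma}

\begin{proof}
Take $\delta=0$. Since $\cM_{N,3}(w)=O(1/N)$, formula \eqref{eq:ThetaHS} and Step 4 give $\Theta_N=\log\K_\infty-\log\cI[e^Q]+O(1/N)$. It therefore suffices to show that $N\cI_N[\operatorname{Re}e^{\Phi_N}-e^Q]\to\infty$. By convexity of the exponential and \eqref{eq:dom},
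\begin{equation}\label{eq:nec1}
\operatorname{Re}e^{\Phi_N}-e^Q\ge e^Q\operatorname{Re}\Delta_N-\tfrac12D(\operatorname{Im}\Phi_N)^2 .
\end{equation}

Let $\chi(y)=\cos y-1+y^2/2$, which is comparable to $\min\{y^2,y^4\}$, and let $W_N=N\int\chi(u/\sqrt N)$. We have $\chi(\sum_{j\le n}y_j)\le Cn^4\sum_j\chi(y_j)$. The one-point density of $\Lambda^0$ is at least $1$, and the rest has norm $O(\eps)$. So \eqref{eq:PhiHS} gives
\[
\operatorname{Re}\Delta_N\ge\tfrac12W_N-C\|u\|_2^2/N .
\]
In the same way, $|\operatorname{Im}\Phi_N|\le CN\int\min\{|y|,|y|^3\}+C\|u\|_1/\sqrt N$, now with $y=u(x)/\sqrt N$. On $\{\ell>M\}$, use $\min\{|y|,|y|^3\}\le C|y|\chi(y)^{1/2}$ and Cauchy--Schwarz. This yields
\[
(\operatorname{Im}\Phi_N)^2\le CW_N\int_{\ell>M}u^2+\frac CN\Big(\|u\|_1+\int_{\ell\le M}|u|^3\Big)^2 .
\]
Set $\zeta_N=\int\min\{\ell,\ell^2/N\}$. By \eqref{eq:umom} and Cauchy--Schwarz,
\begin{equation}\label{eq:nec2}
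\cI_N\big[D(\operatorname{Im}\Phi_N)^2\big]\le C\zeta_N\int_{\ell>M}\ell+\frac{C_M}N .
\end{equation}

For the main term, use $e^Q\ge e^{-\|u\|_2^2/2}$. Under the Gaussian measure with this weight, $u(x)$ has variance $1+G_\eta(x,x)\ge1$, as in Step 3. By Lemma~\ref{lem:trunc}(iii) and dominated convergence,
\[
\mathsf R_\eta(x,x)\le C\int\min\{\ell(x),\ell(y)\}^2\dd\mu(y)=o(\ell(x))\qquad\text{as }|x|\to\infty.
\]
Since $\tilde g_\eta(x,x)=2\ell(x)+O(1)$, the variance is at least $c\,\ell(x)$. Hence $\cI_N[e^QW_N]\ge c\zeta_N-O(e^{-cN})$.

Choose $M$ large and combine this with \eqref{eq:nec1} and \eqref{eq:nec2}. We obtain $\cI_N[\operatorname{Re}e^{\Phi_N}-e^Q]\ge c\zeta_N-C/N$. Finally, $N\zeta_N\to\int\ell^2=\infty$ by monotone convergence.
\end{proof}

\subsection{The two-body integral}

\begin{lemma}\label{lem:two}
Let $j\in\{2,3\}$. Then
\[
\cM_{N,j}(\beta g)\sim
\begin{cases}
\kappa\,\mathsf m\,N^{2-d/s},&d/j<s<d/(j-1),\\[0.4em]
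\dfrac{(-\beta)^j|\mathbb S^{d-1}|}{2\,j!\,s^{j+1}}\,\mathsf m\,N^{2-j}\log N,&s=d/j.
\end{cases}
\]
\end{lemma}

\begin{proof}
The function $a(z)=\int\mu(x)\mu(x+z)\dd x$ is bounded, continuous, and integrable, with $a(0)=\mathsf m$. Put $\varrho=(\beta/(sN))^{1/s}$. Then
\[
\cM_{N,j}(\beta g)=\frac{N^2\varrho^d}2\int_{\R^d}\omega_j(|z|^{-s})\,a(\varrho z)\dd z .
\]
If $j-1<d/s<j$, then $\omega_j(|z|^{-s})$ is integrable, and $j$ integrations by parts give
\begin{equation}\label{eq:gamma}
\int_{\R^d}\omega_j(|z|^{-s})\dd z=\frac{|\mathbb S^{d-1}|}s\int_0^\infty\omega_j(y)\,y^{-1-d/s}\dd y=\frac{|\mathbb S^{d-1}|}s\,\Gamma\Big(-\frac ds\Big).
\end{equation}
Dominated convergence gives the first case.

If $s=d/j$, then $\omega_j(|z|^{-s})$ differs from $\frac{(-1)^j}{j!}|z|^{-d}\mathbf 1_{|z|>1}$ by an integrable function. Moreover, $\int_{|z|>\varrho}|z|^{-d}a(z)\dd z\sim|\mathbb S^{d-1}|\,\mathsf m\,s^{-1}\log N$. This gives the second case.
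\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
If $s<d/3$, then $g_+^3\in L^1(\mu^{\otimes2})$, and $N\cM_{N,3}(\beta g_+)\to-\frac{\beta^3}{12}\iint g_+^3$ by dominated convergence. Theorem~\ref{thm:HS} and Lemma~\ref{lem:nec} now give (i). For $d/3\le s<d/2$, Lemma~\ref{lem:two} shows that $\cM_{N,3}(\beta g)$ dominates $1/N$, and Theorem~\ref{thm:HS} gives (ii).
\end{proof}

\section{Beyond the Hilbert--Schmidt threshold}\label{sec:beyond}

Let $d/2\le s<d$ and $p=\lfloor d/(d-s)\rfloor$. Then $(1+1/p)s<d$. Fix $\eta$ small and take $\delta=0$ in \eqref{eq:pair}. Thus $w+q=\beta g$, the kernel $q\ge0$ is bounded, and $\|w^{1+1/p}\|_*<\infty$.

For any kernel $v$ with $0\le v\le Cg$ and $N\ge2$, splitting the integral at $|x-y|=N^{-1/s}$ and $|x-y|=1$ gives
\begin{equation}\label{eq:tau}
\|\min\{v^2,Nv\}\|_*\le CN\tau_N,\qquad
\|\min\{v,N\}^\alpha\|_*\le C_\alpha(1+N^{\alpha-d/s})\log N\quad(\alpha\ge1).
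\end{equation}

\subsection{The counterterm}

\begin{lemma}\label{lem:var}
Let $v\in\{w,\beta g\}$ and let $N$ be large. The functional $\cG_N^v$ has a unique maximizer $r^v$ on $\mathcal R$. For some $c\in\R$,
\begin{equation}\label{eq:EL}
\log r^v=(\cV_N^v)'(r^v)-\beta A(r^v-1)+c,\qquad \|r^v-1\|_\infty+|c|\le C\tau_N .
\end{equation}
Moreover,
\begin{gather}
\cG_N^v(r)\le\cG_N^v(r^v)-\tfrac15\|r-r^v\|_2^2\quad(r\in\mathcal R),\label{eq:concave}\\
N\cG_N^v(r^v)=\cM_{N,2}(v)+o(N\tau_N).\label{eq:value}
\end{gather}
If $s<2d/3$, the error in \eqref{eq:value} is $o(1)$.
\end{lemma}

\begin{proof}
Measure each symmetric kernel in \eqref{eq:Vdef} by its $L^1$ norm in all variables but one, uniformly in the remaining variable. By \eqref{eq:tau}, the two-body kernel has size $O(\tau_N)$. Terms with $k\ge3$ occur only if $s\ge2d/3$. By Lemma~\ref{lem:graphs}(e), whose proof does not use smallness, and by \eqref{eq:tau}, their size is at most
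\begin{equation}\label{eq:higher}
CN^{-1}\big(1+N^{k-(k-1)d/s}\big)(\log N)^{k-1}=o(\tau_N).
\end{equation}
So on $\{\|r\|_\infty\le2\}$, the gradient of $\cV_N^v$ is $O(\tau_N)$ in $L^\infty$. By Schur's test, its Hessian is $O(\tau_N)$ as an operator on $L^\infty$ and on $L^2$.

The operator $(\Id+\beta T)^{-1}$ is bounded on mean-zero bounded functions. Indeed, if $(\Id+\beta T)z=a$, then $\|z\|_2\le\|a\|_2$ and $z=(\Id+T_w)^{-1}(a-T_qz)$. Here $T_q$ maps $L^2$ into $L^\infty$, and $T_w$ has norm at most $2\eps$ on mean-zero bounded functions. Consequently,
\begin{equation}\label{eq:fix}
z\longmapsto(\Id+\beta T)^{-1}\Pi\big[(\cV_N^v)'(1+z)+z-\log(1+z)\big]
\end{equation}
is a contraction of the ball $\{\int z=0,\ \|z\|_\infty\le C\tau_N\}$, for a suitable $C$ and large $N$. Its fixed point gives a solution $r^v=1+z$ of \eqref{eq:EL}.

On $(0,2]$, the second derivative of $x\log x$ is at least $1/2$. Since $A\ge0$ and the Hessian of $\cV^v_N$ is $o(1)$, the critical point $r^v$ satisfies \eqref{eq:concave}. It is therefore the unique maximizer.

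Finally, \eqref{eq:EL} gives $\cG_N^v(r^v)=\cV_N^v(1)+O(\tau_N^2)$. Together with \eqref{eq:higher}, this proves \eqref{eq:value}. If $s<2d/3$, then $p=2$ and $N\tau_N^2\to0$.
\end{proof}

\begin{lemma}\label{lem:compare}
We have $\|r^{\beta g}-r^w\|_2=O(1/N)$, and
\[
\cC_N-N\cG_N^w(r^w)\longrightarrow\cD(w):=\sum_{k=2}^p\frac{(-1)^k}{2k}\int\big((w+q)^{C_k}-w^{C_k}\big)\in\R .
\]
\end{lemma}

\begin{proof}
Let $\cD_N=N(\cV_N^{\beta g}-\cV_N^w)$. Its two-body kernel is bounded by $\beta gq\le Cg$. For $k\ge3$, change the edges of $H\in\mathscr B_k$ from $w$ to $\beta g$ one at a time. The changed edge contributes at most $\|q\|_{L^\infty}/N$, and the remaining graph is connected. So the $k$-body kernel of $\cD_N$ is bounded by $C\sum_Yg^Y$.

Since $\|g\|_*<\infty$, the functionals $\cD_N$ are uniformly Lipschitz on $\mathcal R$ in the $L^2$ norm. In the pointwise limit of the kernels, only the graphs with $k$ edges survive for $k\ge3$. These are the $(k-1)!/2$ cycles. The two-body kernel converges to $\frac14((w+q)^2-w^2)$. Dominated convergence gives $\cD_N(1)\to\cD(w)$.

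By maximality, $\cC_N-N\cG_N^w(r^w)$ lies between $\cD_N(r^w)$ and $\cD_N(r^{\beta g})$. Both tend to $\cD(w)$, by \eqref{eq:EL}. Also, \eqref{eq:concave} and the maximality of $r^{\beta g}$ give
\[
\tfrac N5\|r^{\beta g}-r^w\|_2^2\le\cD_N(r^{\beta g})-\cD_N(r^w)\le C\|r^{\beta g}-r^w\|_2 .\qedhere
\]
\end{proof}

\subsection{Regularized determinant limit}

\begin{proof}[Proof of Theorem~\ref{thm:ren} and Theorem~\ref{thm:main}(iii)]
The assertions about $r_N=r^{\beta g}$ and $\cC_N$ are contained in Lemma~\ref{lem:var}. We prove \eqref{eq:ren}. Apply Proposition~\ref{prop:rep} with $\nu=r\mu$, where $r=r^w$, and with $c$ from \eqref{eq:EL}. Then $U=U_0+O(\tau_N)$ in $L^\infty$, so the hypothesis on $U$ holds for large $N$.

\step{Step 1: Good graphs.}
By \eqref{eq:mayerfn}, $\cV_N^w(r)=\cB(r)+\frac12w[\nu]$. Equation \eqref{eq:EL} therefore reads $\log r=U+\cB'(r)$. Lemma~\ref{lem:blocks}(i) gives
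\[
\Lambda_N^{\rm g}(u(X))=\int u\dd\nu,\qquad
\Lambda_N^{\rm g}(1)=1+\cB(r)-\int r\log r+\int U\dd\nu .
\]
Substituting in Proposition~\ref{prop:rep}, and writing $y=u(X)/\sqrt N$, we obtain the exact identities
\begin{align*}
\Theta_N&=N\cG_N^w(r^w)+\sigma_N+\tfrac12q(0)+\Lambda_N^{\rm b}(1),\\
\Phi_N(u)&=N\Lambda_N^{\rm g}(e^{iy}-1-iy)+\Lambda_N^{\rm b}(e^{iy}-1).
\end{align*}

\step{Step 2: Passage to the limit.}
At a cluster of distinct points, $Nm_e\to-w_e$ for every edge $e$. So the density of $\Lambda_N^{\rm g}$ converges to that of $\Lambda^0$. The density of $\Lambda_N^{\rm b}$ converges to $e^{U_0(X)}\sum(-w)^H$, summed over the graphs with exactly one cycle, of length greater than $p$. Lemma~\ref{lem:graphs}(a) and (d) supply integrable majorants.

By Lemma~\ref{lem:blocks} and \eqref{eq:moments}, $\Lambda_N^{\rm b}(1)\to\cZ_p(w)$, and $\Phi_N(u)\to Q(u)$ for every $u\in L^2(\mu)$. Using \eqref{eq:dom} and Lemmas~\ref{lem:gauss} and~\ref{lem:compare}, we conclude that
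\begin{equation}\label{eq:prelimit}
\log\K_N-\cC_N\longrightarrow\mathcal L(w)-\tfrac12\log\langle1,(\Id+\beta A)^{-1}1\rangle,
\end{equation}
where
\[
\mathcal L(w)=\tfrac12q(0)+\cZ_p(w)-\cD(w)-\tfrac12\log\det\big(\Id+(\Id+A_w)^{-1}A_q\big).
\]

\step{Step 3: Identification of the determinant.}
For $\delta>0$, let $w_\delta=\beta(f_\eta-f_\delta)$. The kernels $w_\delta$ and $q$ are bounded, continuous, and positive definite. Their operators are thus trace class, traces of powers are cycle integrals, and $\tr A_q=q(0)$. For a nonnegative trace-class operator $B$,
\[
\log\det{}_{p+1}(\Id+B)=\log\det(\Id+B)+\sum_{k=1}^p\frac{(-1)^k}k\tr B^k .
\]
Apply this to $B=A_{w_\delta}+A_q$ and to $B=A_{w_\delta}$, and subtract. Since $\|A_{w_\delta}\|\le\eps$, we have $-\frac12\log\det_{p+1}(\Id+A_{w_\delta})=\cZ_p(w_\delta)$. The result is
\[
\mathcal L(w_\delta)=-\tfrac12\log\det{}_{p+1}(\Id+\beta A_{g_\delta}).
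\]

Let $\delta\downarrow0$. The left side tends to $\mathcal L(w)$, by dominated convergence and because $A_{w_\delta}\to A_w$ in operator norm. The operators $A_{g_\delta}$ increase and converge in norm to $A$. So $A$ is compact, and their eigenvalues increase to those of $A$. Each eigenvalue $\lambda$ of $\beta A_{g_\delta}$ contributes
\[
(-1)^p\int_0^\lambda\frac{x^p}{1+x}\dd x
\]
to $\log\det_{p+1}$. By monotone convergence, the eigenvalues of $A$ belong to $\ell^{p+1}$, and $\mathcal L(w)=-\frac12\log\det_{p+1}(\Id+\beta A)$. With \eqref{eq:prelimit}, this proves \eqref{eq:ren}.

In particular, $\log\K_N=\cM_{N,2}(\beta g)+o(N\tau_N)$. Lemma~\ref{lem:two} with $j=2$ now gives Theorem~\ref{thm:main}(iii).
\end{proof}

\section{Static fluctuations and entropic commutators}\label{sec:appl}

\subsection{Linear statistics}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Take $\nu=\mu$ if $s<d/2$, and $\nu=r^w\mu$ otherwise. In both cases we showed that $\Phi_N\to Q$ pointwise on $L^2(\mu)$. Divide \eqref{eq:rep} by the same identity with $\varphi=0$. By \eqref{eq:dom} and Lemma~\ref{lem:gauss},
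\[
\E_{\mathbb Q_N}\Big[e^{i\sqrt N\int\varphi\dd(\mu_N-\nu)}\Big]\longrightarrow e^{-\frac12\Sigma(\varphi,\varphi)} .
\]
By Lemma~\ref{lem:compare}, replacing $\nu$ by $\nu_N$ changes the statistic by $O(N^{-1/2})$. Taking linear combinations of the $\varphi_i$ and applying L\'evy's continuity theorem gives the joint convergence.

Let $s>d/2$. By \eqref{eq:fix} and \eqref{eq:higher},
\[
r_N-1=(\Id+\beta T)^{-1}\Pi\big[N\omega_2(\beta g/N)*\mu\big]+o(\tau_N)\qquad\text{in }L^\infty .
\]
By \eqref{eq:gamma}, the kernels $N^{d/s}\omega_2(\beta g/N)$ form an approximate identity of mass $2\kappa$. Their convolutions with $\mu$ converge to $2\kappa\mu$ in $L^2(\R^d)$, and hence in $L^2(\mu)$. This proves \eqref{eq:shift}.
\end{proof}

\subsection{Commutators}

\begin{proof}[Proof of Proposition~\ref{prop:comm}]
The kernel $\mathsf k$ is symmetric, and $|\mathsf k|\le C_{\mathbf v}g$ with $C_{\mathbf v}=1+C\|\nabla\mathbf v\|_{L^\infty}^n$. Choose $\beta_0\in(0,\beta)$ and $\eta$ so small that, for both signs,
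\[
w=(\beta-\beta_0)f_\eta+\beta_0\,(g\mp\mathsf k/C_{\mathbf v})
\]
satisfies $\|w\|_*\le\eps$, with $\eps$ chosen for $p=2$. Note that $0\le w\le2\beta g$. Since $g_\eta$ is positive definite, $-N\F_N^{g_\eta}\le\frac12g_\eta(0)$. Hence
\[
-\beta N\F_N^g\pm\frac{\beta_0}{2C_{\mathbf v}}N\mathsf A_n\le-N\F_N^w+\frac\beta2g_\eta(0).
\]

Section~\ref{sec:cluster} does not require translation invariance. Take $U=U_0$ and $\psi=0$ in \eqref{eq:mayer}, and keep only the $N$-particle term. This gives
\[
\log\E_{\mu^{\otimes N}}\big[e^{-N\F_N^w}\big]\le\log\frac{N!}{N^N}-\frac N2w[\mu]+\Lambda_N(1).
\]
In $\Lambda_N-N\Lambda^0$, the trees contribute $\cO_1(E_N)$ by \eqref{eq:mayerfn}. The other graphs contribute $\cO_1(J^2)$ by Lemma~\ref{lem:graphs}(b). By \eqref{eq:norm}, \eqref{eq:tau}, and Lemma~\ref{lem:blocks}(ii),
\[
\Lambda_N(1)=N+\frac N2w[\mu]+O(N\tau_N).
\]
Since $\log N\le CN\tau_N$, Stirling's formula gives $\log\E_{\mu^{\otimes N}}[e^{-N\F_N^w}]\le CN\tau_N$. The Donsker--Varadhan inequality now yields
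\[
\pm\frac{\beta_0}{2C_{\mathbf v}}N\,\E_{f_N}[\mathsf A_n]\le\beta N\,\mathsf E_N(f_N)+CN\tau_N,
\]
which is the claimed estimate.

For optimality, take $f_N=\mathbb Q_N$. By Theorem~\ref{thm:main}(iii), $\mathsf E_N(\mathbb Q_N)=-(\beta N)^{-1}\log\K_N\le-c\tau_N$ for large $N$. With an additive error $o(\tau_N)$, the right side of the estimate would be negative.
\end{proof}

\section{Consequences and open problems}\label{sec:open}

At a thermal equilibrium measure with bounded density, Theorems~\ref{thm:HS} and~\ref{thm:ren} expand the free energy $\log Z_N$. The error is $o(1/N)$ for $s<d/2$, given $\ell\in L^2(\mu)$, and $o(1)$ for $d/2\le s<d$.

Several questions remain. We have not estimated the rate of convergence in \eqref{eq:ren}, nor expanded $\cC_N$ in powers of $N$ beyond its leading term. Such an expansion should depend on the regularity of $\mu$. We also do not characterize the pairs $(\beta,\mu)$ for which $\mathsf a=0$. Finally, our splitting scale depends on $\beta$, so the estimates are not uniform when $\beta$ grows with $N$.

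\end{document}
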